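% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\pagewidth{6.5truein}
\pageheight{9truein}
\def\R{{\bold R}}
\def\C{{\bold C}}
\def\dist{\operatorname{dist}}
\def\St{\operatorname{St}}
\def\Int{\operatorname{Int}}
\def\epsilon{\varepsilon}
\topmatter
\title
Triangulation of non-proper Thom maps
\endtitle
\abstract
Let $f:X\to Y$ be a Thom map of class $C^1$ between closed subsets of Euclidean spaces, not assumed proper or subanalytic. We prove that $f$ becomes PL in suitable triangulations of $X$ and $Y$. The triangulation of $Y$ can be fixed in advance, and then serves for all Thom maps to the stratified set $Y$. This answers a question of Shiota.
\endabstract
\endtopmatter
\document

\head 1. Introduction \endhead
Let $X\subset\R^p$ and $Y\subset\R^q$ be closed sets.
A {\it Whitney $C^1$ stratification} of $X$ is a locally finite partition into $C^1$ submanifolds such that any two strata $S\ne S'$ satisfy the following.
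If $x_k\in S'$ and $b_k\in S$ tend to $b\in S$, the lines $x_kb_k$ tend to $\ell$ and the spaces $T_{x_k}S'$ tend to $T$, then $\ell\subset T$.
As is well known, it follows that $T_bS\subset T$ and $\dim S<\dim S'$.
Let $f:X\to Y$ be the restriction of a $C^1$ map defined near $X$.
We call $f$ a {\it Thom $C^1$ map} if $X$ and $Y$ are given Whitney $C^1$ stratifications, $f$ maps each stratum submersively into a stratum, and every limit of $\ker d(f|_{S'})_{x_k}$ contains $\ker d(f|_S)_b$ whenever $x_k\in S'$ tend to $b\in S$.
By a {\it polyhedron} we mean the underlying set of a locally finite simplicial complex, closed in a Euclidean space.
A map of polyhedra is {\it PL} if it is affine on each simplex of some such complex.
A homeomorphism from a polyhedron onto a space is a {\it triangulation} of that space.

Thom conjectured that proper Thom maps are PL in suitable triangulations.
After partial results of Verona [V] and Teissier [T], Shiota [S$_1$] proved this in class $C^\infty$.
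Two non-proper cases have been treated since.
Murayama and Shiota [M-S] triangulated the subanalytic stratified maps which have controlled tubes satisfying a properness condition, and hence the orbit maps of proper Lie group actions.
Shiota [S$_2$] then dealt with Thom maps which are semialgebraic or definable in an o-minimal structure.
There he posed the problem of whether an arbitrary Thom $C^1$ map with closed source is triangulable, at least in the weak sense of being the restriction of a PL map.
We solve this problem in the strong sense.
As in Thom's conjecture, the target is taken to be closed.

\proclaim{Theorem (Triangulation of a Thom map)}
Let $Y\subset\R^q$ be a closed set with a Whitney $C^1$ stratification.
It has a triangulation $\sigma:Q\to Y$ with the following property.
For every closed set $X\subset\R^p$ and every Thom $C^1$ map $f:X\to Y$ relative to the given stratification of $Y$, there is a triangulation $\tau:P\to X$ such that $\sigma^{-1}\circ f\circ\tau$ is PL.
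The strata of $X$ and $Y$ correspond to unions of open simplexes.
\endproclaim

Even for proper maps, the theorem lowers the class from $C^\infty$ to $C^1$ and makes $\sigma$ independent of $f$.
The proof does not use [S$_1$].
The theorem extends to locally closed $X$ and $Y$, since these can be imbedded as closed sets.
Local compactness is clearly necessary.
Also, ``PL'' cannot be replaced by ``simplicial'', because the image of a simplicial map is closed.
The warning in [M-S] about non-proper Thom maps should be read with these two reservations.
Unlike [M-S], we do not obtain subanalytic triangulations, and we do not identify the PL type of $P$ when $X$ is a manifold.

For example, let $f$ be a holomorphic function on a connected complex manifold whose critical values form a closed discrete set $\Delta\subset\C$.
A complex analytic Whitney stratification of $f^{-1}(\Delta)$, together with the complement of this set, satisfies Thom's condition [B-al].
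So $f$ is triangulable, whatever its behavior at infinity.

\head 2. Tube systems \endhead
We start from the observation behind [M-S]: what matters is properness on the tubes, rather than properness of $f$.
In [M-S] suitable tubes are spread out from a slice by the group.
Without a group we get them by cutting each tube into compact blocks, bounded by a side and a lid.
The lids may have to become lower and lower as we go to infinity along a fiber, so the triangulation of $Y$ cannot be adjusted to them.
We therefore triangulate $Y$ first, and show that each block is a cone on which $f$ is a cone map.

Tube systems and controlled vector fields are due to Thom and Mather [Ma], and our conditions on tubes are essentially (ct) and (sc1)--(sc3) of [M-S].
Earlier triangulations of stratified sets [G], [V] also fill in tubes inductively, and dual cells are used for PL maps by Cohen [C].
Lemma 1 (iii) below adapts Whitehead's gluing argument in the fiberwise form known for bundles (see [P]).

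The words ``near $A$'' mean ``on some neighborhood of $A$''.
A PL structure on a $C^\infty$ manifold is a {\it Whitehead structure} if it has a triangulation whose closed simplexes are $C^\infty$ imbedded.
This is a local property, and such a triangulation is locally bi-Lipschitz.
Besides the basic approximation theorems for $C^1$ manifolds and maps [H, Chapter 2], we use two facts from [Mu, \S\S 8, 9].
A piecewise smooth map of a polyhedron to $\R^d$ has piecewise $C^1$ approximations which are PL on a given compact subpolyhedron and unchanged outside a given neighborhood of it.
A close enough approximation of a Whitehead triangulation, equal to it outside a compact set, is again a Whitehead triangulation.

Let $M$ be a $C^1$ manifold.
A {\it nested family} on $M$ consists of open sets $U_\alpha$, closed subsets $A_\alpha$ of $M$ with $A_\alpha\subset U_\alpha$, and $C^1$ submersions $g_\alpha:U_\alpha\to B_\alpha$, $0\le\alpha\le k$.
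We require that $A_0=M$ and that
$$
g_\alpha=h_{\alpha\alpha'}\circ g_{\alpha'}\quad\text{on}\ U_\alpha\cap U_{\alpha'}\quad\text{for}\ \alpha<\alpha',\tag 1
$$
where the $h_{\alpha\alpha'}$ are $C^1$ maps defined on $g_{\alpha'}(U_\alpha\cap U_{\alpha'})$.

\proclaim{Lemma 1}
Let a nested family on $M$ be given.

{\rm(i)} Suppose $M$ is a submanifold of $\R^p$ and each $g_\alpha$ is extended to a $C^1$ map near $U_\alpha$ in $\R^p$, so that {\rm(1)} holds near $U_\alpha\cap U_{\alpha'}$.
Then some $C^1$ retraction $\pi$ of a neighborhood of $M$ onto $M$ satisfies $g_\alpha\circ\pi=g_\alpha$ near $A_\alpha$ for all $\alpha$.

{\rm(ii)} If the $B_\alpha$ and $h_{\alpha\alpha'}$ are of class $C^\infty$, then $M$ has a compatible $C^\infty$ structure in which each $g_\alpha$ is $C^\infty$ near $A_\alpha$.

{\rm(iii)} Suppose all the data are of class $C^\infty$, and the $B_\alpha$ have Whitehead structures in which the $h_{\alpha\alpha'}$ are PL.
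Then $M$ has a Whitehead structure in which each $g_\alpha$ is PL near $A_\alpha$.
\endproclaim

\demo{Proof}
We use downward induction on $\alpha$, beginning with any $C^1$ retraction in (i) and any compatible $C^\infty$ structure in (ii).
Suppose the conclusion holds for the indexes above $\alpha$.
Put $C=\bigcup_{\alpha'>\alpha}A_{\alpha'}$, and omit the index from $g_\alpha,U_\alpha,A_\alpha,B_\alpha$.
By (1) the conclusion for $g$ already holds near $C\cap U$.
We must obtain it near $A$ and change nothing near $C$.

For (i) and (ii), take a $C^\infty$ structure on $M$ (in (ii), the current one), a Riemannian metric, and a $C^\infty$ subbundle $H\subset TU$ complementary to $\ker dg$.
For $(a,w)\in U\times B$ near the graph of $g$, the inverse function theorem gives a unique small $v(a,w)\in H_a$ with $g(\exp_av(a,w))=w$.
The map $v$ is $C^1$ and vanishes on the graph.

(i) Let $\chi$ be a $C^\infty$ function on $M$ with values in $[0,1]$, equal to $1$ near $A$ and supported in $U$.
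Replace $\pi$ near $M$ by
$$
x\mapsto\exp_{\pi(x)}\bigl(\chi(\pi(x))\,v(\pi(x),g(x))\bigr).
$$
This retraction preserves $g$ near $A$.
It equals $\pi$ wherever $g\circ\pi=g$ or $\chi\circ\pi=0$, in particular near $C$.

(ii) Let $A'\subset U$ be a closed neighborhood of $A$ in $M$.
Approximate $g$ in the strong $C^1$ topology by a map $g'$ which is $C^\infty$ near $A'$, and equals $g$ near $C$ and near $M-U$.
Put $\theta(a)=\exp_av(a,g'(a))$ on $U$ and $\theta=\text{id}$ elsewhere.
For a close approximation, $\theta$ is a $C^1$ diffeomorphism of $M$ with $\theta(A')\supset A$.
It is the identity near $C$, and $g\circ\theta=g'$.
Transport the $C^\infty$ structure by $\theta$.

(iii) Here the induction provides a Whitehead structure only on an open set $W\supset C$.
After shrinking $W$, the map $g$ is PL on $W\cap U$ by (1).
Let $C_0\subset W$ be a closed neighborhood of $C$ in $M$.
Cover $A-\Int C_0$ by compact sets $K_i\subset V_i$, $i\ge1$.
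Here the $V_i\subset U-C$ form a locally finite family of open sets in $M$, each with a diffeomorphism $(g,k_i)$ onto an open subset of $B\times\R^d$.
This chart gives $V_i$ a Whitehead structure in which $g$ is PL.
Put $C_i=C_{i-1}\cup K_i$.

Suppose $W\supset C_{i-1}$ and $g$ is PL on $W\cap U$.
Approximate $k_i$ on $W\cap V_i$ by a piecewise smooth $k'$, which is PL on a compact neighborhood of $K_i\cap C_{i-1}$ and equals $k_i$ outside a compact set.
Then $\theta=(g,k_i)^{-1}\circ(g,k')$, extended by the identity, is a homeomorphism of $W$ preserving $g$.
It carries the structure of $W$ to another Whitehead structure, in which $g$ is still PL.
For a close approximation, the new structure agrees with that of $V_i$ on an open set $O\supset K_i\cap C_{i-1}$.
Choose a compact neighborhood $E\subset V_i-C_{i-1}$ of $K_i-O$.
The structures on $W-E$ and $O\cup\Int E$ agree on the overlap, so they give one near $C_i$.
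All changes take place in $V_i$, so the process stabilizes locally and yields a structure near $C\cup A$.
Since $A_0=M$, the last step covers $M$.
\qed\enddemo

Now let $f:X\to Y$ be as in the theorem.
Let $Y_j$ be the union of the $j$-dimensional strata of $Y$.
For each pair $(j,i)$, form the union of the $i$-dimensional strata of $X$ over $Y_j$.
List the non-empty unions as $X_1,\dots,X_m$ in the lexicographic order of $(j,i)$, and write $f(X_\alpha)\subset Y_{j(\alpha)}$.
From now on these manifolds are our strata.
They satisfy the conditions of Whitney and Thom.
The function $j(\alpha)$ is non-decreasing, and the sets $X_{\le\alpha}=\bigcup_{\beta\le\alpha}X_\beta$ and $Y_{\le j}$ are closed.

The map of $Y$ to a point is also a Thom map, so everything said about $X$ applies to $Y$.
In the next lemma, $p_j$ denotes the retraction onto $Y_j$ obtained by first applying the lemma to that map.
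For a one-point target it is the constant map.

\proclaim{Lemma 2}
There are open neighborhoods $T_\alpha\subset\R^p$ of $X_\alpha$ and $C^1$ retractions $\pi_\alpha:T_\alpha\to X_\alpha$ with the following properties, where $\rho_\alpha(x)=|x-\pi_\alpha(x)|^2$.

{\rm(t0)} $|x-\pi_\alpha(x)|<\min\{1,\dist(x,X_{<\alpha})/2\}$ on $T_\alpha$.

{\rm(t1)} $f\circ\pi_\alpha=p_{j(\alpha)}\circ f$ on $T_\alpha$.

{\rm(t2)} Let $\alpha<\beta$. On $T_\beta$, near $X_\alpha$, we have $\pi_\alpha\circ\pi_\beta=\pi_\alpha$, and also $\rho_\alpha\circ\pi_\beta=\rho_\alpha$ if $j(\alpha)=j(\beta)$.

{\rm(t3)} Let $\alpha<\beta$. On $X_\beta$, near $X_\alpha$, the following map $g_\alpha$ is a submersion into $B_\alpha$:
$$
\alignat3
g_\alpha&=(\pi_\alpha,\rho_\alpha),&\quad B_\alpha&=X_\alpha\times\R&&\quad\text{if}\ j(\alpha)=j(\beta),\\
g_\alpha&=(\pi_\alpha,f),&\quad B_\alpha&=\{(a,w)\in X_\alpha\times Y_{j(\beta)}\,|\,f(a)=p_{j(\alpha)}(w)\}&&\quad\text{if}\ j(\alpha)<j(\beta).
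\endalignat
$$
\endproclaim

\demo{Proof}
We first show that (t3) holds for any $C^1$ retraction $\pi_\alpha$ satisfying (t1).
Let $x_k\in X_\beta$ tend to $b\in X_\alpha$.
It suffices to check (t3) at $x_k$ for large $k$, after passing to a subsequence.

Let $j(\alpha)=j(\beta)$.
Assume $T_{x_k}X_\beta\to T$, and that the unit vectors along $x_k-\pi_\alpha(x_k)$ tend to $u$.
Then $T$ contains $T_bX_\alpha$ and $u$.
Hence $\pi_\alpha|_{X_\beta}$ is a submersion at $x_k$, and its kernels converge to $T\cap\ker(d\pi_\alpha)_b$.
This space contains $u$, because $\pi_\alpha$ is $C^1$ and takes the same value at $x_k$ and at $\pi_\alpha(x_k)$.
Choose $u_k\to u$ in the kernels.
Then $d\rho_\alpha(u_k)=2\langle x_k-\pi_\alpha(x_k),u_k\rangle\ne0$, as required.

Let $j(\alpha)<j(\beta)$.
The set $B_\alpha$ is a manifold because $f|_{X_\alpha}$ is a submersion.
Since $f|_{X_\beta}$ is also one, we only need $d\pi_\alpha$ to map $\ker d(f|_{X_\beta})$ onto $\ker d(f|_{X_\alpha})$.
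It maps the first space into the second by (t1).
By Thom's condition any limit of the first spaces contains $\ker d(f|_{X_\alpha})_b$, on which $(d\pi_\alpha)_b$ is the identity.
So the map is onto for large $k$.

Suppose now that $\pi_\alpha$ is constructed for $\alpha<\beta$.
Choose small open neighborhoods $V'_\alpha\subset V_\alpha$ of $X_\alpha$ with $\overline{V'_\alpha}-X_{<\alpha}\subset V_\alpha$.
Put $U_\alpha=X_\beta\cap V_\alpha$ and $A_\alpha=X_\beta\cap\overline{V'_\alpha}$.
Together with $g_0=f:X_\beta\to Y_{j(\beta)}$, the $g_\alpha$ form a nested family on $X_\beta$.
Indeed, for $\alpha<\alpha'$, (t2) expresses $\pi_\alpha$ through $\pi_{\alpha'}$, and also $\rho_\alpha$ when it occurs in $g_\alpha$.
The map $f$ is either a component of $g_{\alpha'}$ or equal to $f\circ\pi_{\alpha'}$.

Extend the family to $\R^p$ by writing $p_{j(\beta)}\circ f$ in place of $f$.
By (t1), and (t2) for $Y$, the extensions still take values in $B_\alpha$ and satisfy (1).
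Lemma 1 (i) gives $\pi_\beta$.
Remove from its domain the points of $\overline{V'_\alpha}$ outside an open neighborhood of $A_\alpha$ on which $g_\alpha\circ\pi_\beta=g_\alpha$.
They form a closed set disjoint from $X_\beta$.
Now (t2) holds, and a further shrinking gives (t0) and (t1).
\qed\enddemo

By (t0), if $x\in T_\beta$ tends to a point of $X_\alpha$, $\alpha<\beta$, then $\pi_\beta(x)$ tends to the same point.
Hence any property which holds on $X_\beta$ near $X_\alpha$ holds at $\pi_\beta(x)$ for $x\in T_\beta$ near $X_\alpha$.
We use this without further mention.

Apply Lemma 1 (ii) to the above nested families, by induction on $\beta$, first for $Y$ and then for $X$.
At each stage the $B_\alpha$ and $h_{\alpha\alpha'}$ are $C^\infty$ by the earlier stages, once the $V_\alpha$ are small enough and $w$ is restricted to a neighborhood of $Y_{j(\alpha)}$.
Thus we may assume that {\it all strata are $C^\infty$ manifolds, $f$ is $C^\infty$ on each of them, and the maps in {\rm(t3)} are $C^\infty$ near $X_\alpha$.}
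The retractions and $C^\infty$ structures for $Y$ have been chosen without reference to $f$.

Identify $Y$, by a triangulation, with the underlying set of a complex $L$ in $\R^N$.
We call the triangulation {\it adapted} if the following conditions hold.

(a1) Each $Y_j$ is a union of open simplexes.

(a2) If the interior of a simplex $\mu$ lies in $Y_j$, then the inclusion $\mu\cap Y_j\to Y_j$ is a $C^\infty$ imbedding.

(a3) For each simplex $\mu$ and each $j$, the map $p_j|_\mu$ agrees near $\mu\cap Y_j$ with a PL map $\mu\to\R^N$.

These conditions pass to subdivisions.
They do not depend on the realization in $\R^N$, because a PL map from a polyhedron in $\R^N$ to a Euclidean space extends to a PL map on $\R^N$.

\proclaim{Proposition}
If $Y$ has an adapted triangulation, then $X$ has a triangulation in which $f$ is PL and each $X_\alpha$ is a union of open simplexes.
If $Y$ is a point, the triangulation of $X$ can be chosen adapted.
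\endproclaim

\head 3. Proof of theorem \endhead
Applied to the map of $Y$ to a point, the proposition gives an adapted triangulation of $Y$ independent of $f$.
Applied next to $f$, it gives the theorem; note that each original stratum is open and closed in some $X_\alpha$ or $Y_j$.
So it remains to prove the proposition.

\demo{Proof of proposition}
Subdivide $L$ so that the maps in (a3) are affine on each simplex and each $Y_{\le j}$ is a full subcomplex.

{\it PL structures on the strata.}
By (a2) each $Y_j$ has a Whitehead structure, and by (a3) each $p_j$ is PL near $Y_j$.
By induction on $\beta$ we give $X_\beta$ a Whitehead structure in which $f$ is PL and each $g_\alpha$, $\alpha<\beta$, is PL near $X_\alpha$.
For this we apply Lemma 1 (iii).
Its hypotheses follow from the earlier stages.
In particular, when $j(\alpha)<j(\beta)$, the part of $B_\alpha$ where $w$ is near $Y_{j(\alpha)}$ is a $C^\infty$ submanifold of $X_\alpha\times Y_{j(\beta)}$ and locally a subpolyhedron, so it inherits a Whitehead structure.
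Whenever $X_\alpha$ appears below as the target of $\pi_\alpha$, it carries the structure just chosen.

{\it The induction.}
For $\gamma=m+1,m,\dots,1$ we construct a triangulation of $X_{\ge\gamma}$ with the following properties.

(h1) The map $f$ is PL, and the strata are unions of open simplexes.

(h2) For $\alpha<\gamma$, the map $\pi_\alpha$ is PL on $X_{\ge\gamma}$ near $X_\alpha$.

(h3) For $\alpha<\gamma$, the function $\rho_\alpha$ is PL near each point of $X_{\ge\gamma}\cap f^{-1}(Y_{j(\alpha)})$ which lies in a certain neighborhood of $X_\alpha$.

The case $\gamma=m+1$ is empty, and the case $\gamma=1$ is the first assertion of the proposition.
Assume $X_{>\gamma}$ is so triangulated.
Write $S,\pi,\rho,j$ for $X_\gamma,\pi_\gamma,\rho_\gamma,j(\gamma)$.
Let $h:Y\to[0,1]$ be affine on each simplex of $L$, equal to $0$ at the vertices in $Y_{\le j}$ and to $1$ at the others.
On $X_{\ge\gamma}$ the zero set of $h\circ f$ is $f^{-1}(Y_j)$.

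Choose a triangulation $K$ of the PL manifold $S$ whose simplexes are $C^\infty$ imbedded and are mapped by $f$ affinely into simplexes of $L$.
Let $K'$ be its barycentric subdivision.
For $s\in K$, let $D(s)$ be the dual cell: the union of the simplexes of $K'$ whose vertices are barycenters of simplexes containing $s$.
It is the cone, from the barycenter of $s$, over the union $\partial D(s)$ of the $D(s')$ with $s'\supsetneq s$.

{\it Radial vector fields.}
Fix $s$, let $v$ be its barycenter, and put $y=f(v)$.
Let $\St y$ be the union of the open simplexes of $L$ whose closures contain $y$.
Define $\St v$ in the same way in $K$.
Then $D(s)\subset\St v$ and $f(\St v)\subset\St y$.

The field $\eta(w)=y-w$ is tangent to every open simplex of $\St y$, and its trajectories are $y+e^{-t}(w-y)$.
By (a2) it defines on each $Y_i\cap\St y$ a continuous, piecewise smooth, and hence locally Lipschitz vector field.
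Moreover,
$$
dp_i(\eta)=\eta\circ p_i\quad\text{on every stratum, near}\ Y_i\cap\St y.\tag 2
$$
Indeed, let $w\in Y_i\cap\St y$ lie in the interior of a simplex $\mu$.
On each simplex containing $\mu$, the map $p_i$ agrees near $w$ with an affine map which is the identity on $\mu$, and which therefore fixes $y$.
Likewise $\zeta(a)=v-a$ defines a locally Lipschitz field on $\St v$, and $df(\zeta)=\eta\circ f$.

Let $O=O_s$ be an open neighborhood of $\St v$ in $X\cap T_\gamma$ with $\pi(O)\subset\St v$ and $f(O)\subset\St y$.
Take it so small that (2) with $i=j$ holds on $f(O)$, and that all statements made so far ``near $X_\gamma$'', including (h2) and (h3) for $X_{>\gamma}$, hold on $O$.
We construct locally Lipschitz fields $\xi_\beta$ on $X_\beta\cap O$, $\beta\ge\gamma$, with $\xi_\gamma=\zeta$ and the following properties.

(v1) On $X_\beta\cap O$ we have $df(\xi_\beta)=\eta\circ f$ and $d\pi(\xi_\beta)=\zeta\circ\pi$, and also $d\rho(\xi_\beta)=-\rho$ if $j(\beta)=j$.

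(v2) For $\gamma<\alpha<\beta$, near $X_\alpha\cap O$, we have $d\pi_\alpha(\xi_\beta)=\xi_\alpha\circ\pi_\alpha$, and also $d\rho_\alpha(\xi_\beta)=0$ if $j(\alpha)=j(\beta)$.

Suppose $\xi_\alpha$ is given for $\alpha<\beta$.
The requirements take the form $dg_\alpha(\xi_\beta)=\omega_\alpha\circ g_\alpha$, $\gamma\le\alpha<\beta$, for the following locally Lipschitz fields $\omega_\alpha$ on $B_\alpha$.
If $j(\alpha)<j(\beta)$, then $\omega_\alpha=(\xi_\alpha,\eta)$, which is tangent to $B_\alpha$ by (2).
If $j(\alpha)=j(\beta)$, then $\omega_\alpha=(\xi_\alpha,0)$ for $\alpha>\gamma$, and $\omega_\gamma(a,r)=(\zeta(a),-r)$.

Choose $A_\alpha\subset U_\alpha$ as in Lemma 2, now inside $O$, with $A_\gamma=U_\gamma=X_\beta\cap O$.
By (t1), (t2) and the properties of $\xi_{\alpha'}$, if the neighborhoods are small, the equation for $\alpha'$ implies the equation for $\alpha<\alpha'$ on $U_\alpha\cap U_{\alpha'}$.
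Given $x\in X_\beta\cap O$, take the largest $\alpha$ with $x\in A_\alpha$.
Solve the equation for $\alpha$ near $x$ by applying a $C^\infty$ right inverse of $dg_\alpha$ to $\omega_\alpha\circ g_\alpha$.
On a small neighborhood of $x$, this solution satisfies the equation for every index whose closed set meets that neighborhood.
The equations are affine, so a $C^\infty$ partition of unity gives $\xi_\beta$.

Write $\xi$ for the collection of the $\xi_\beta$.
For each $\alpha\ge\gamma$ there is a neighborhood $G_\alpha$ of $X_\alpha\cap O$ in $O$, with $G_\gamma=O$, on which $d\pi_\alpha(\xi)=\xi\circ\pi_\alpha$.
After shrinking $G_\alpha$ for $\alpha>\gamma$, there is also an open subset $W_\alpha$ of $O$ such that
$$
W_\alpha\supset G_\alpha\cap f^{-1}(Y_{j(\alpha)})-X_\alpha,\qquad
d\rho_\alpha(\xi)=\cases 0&\text{on}\ W_\alpha\ \text{if}\ \alpha>\gamma,\\ -\rho&\text{on}\ W_\alpha\ \text{if}\ \alpha=\gamma.\endcases\tag 3
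$$
To see this, note that a point of $G_\alpha\cap f^{-1}(Y_{j(\alpha)})-X_\alpha$ lies in a stratum $X_{\alpha'}$ with $j(\alpha')=j(\alpha)$.
Near that point, $\rho_\alpha=\rho_\alpha\circ\pi_{\alpha'}$ and $d\pi_{\alpha'}(\xi)=\xi_{\alpha'}\circ\pi_{\alpha'}$.

{\it The flow.}
We check, as in [Ma], that the flows on the strata form a continuous local flow $\Phi_t$ on $O$.
Let $x(t)$, $t\in I$, be a trajectory in $X_\alpha\cap O$, where $I\ni0$ is a compact interval of length $l$.
Let $x_k(t)$ be trajectories in any strata with $x_k(0)\to x(0)$.
We claim that $x_k(t)\to x(t)$ uniformly on the part of $I$ where $x_k$ is defined.

Take a compact neighborhood $\Gamma$ of $x(I)$ in $X_\alpha\cap O$.
For small $c>0$ the set $E=\{x\in X\cap T_\alpha\,|\,\pi_\alpha(x)\in\Gamma,\ \rho_\alpha(x)\le c\}$ is compact and lies in $G_\alpha$.
While $x_k(t)$ stays in $E$, its image under $\pi_\alpha$ is a trajectory of $\xi_\alpha$, and so is uniformly close to $x(t)$.
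Let $\Sigma$ be the part of $E$ where $\rho_\alpha\ge e^{-l}c/2$.
By (3) the compact set $f(\Sigma-W_\alpha)$ misses $Y_{j(\alpha)}$.
The curves $f(x_k(t))$ are trajectories of $\eta$, so they converge uniformly to $f(x(t))\in Y_{j(\alpha)}$.
Hence for large $k$ the curve $x_k$ meets $\Sigma$ only within $W_\alpha$, where $|d\rho_\alpha(\xi)|\le\rho_\alpha$.
It therefore cannot cross $\Sigma$ in time $l$.
Since $c$ is arbitrarily small, the claim follows.

Next, a trajectory $z(t)$ in $X_\beta$ cannot accumulate at a point of $X_\alpha\cap O$, $\alpha<\beta$, as $t$ increases to a finite value $t_*$.
Otherwise the claim, applied backward in time from the accumulation point, would put $z(t)$ in $X_\alpha$ for $t$ slightly below $t_*$.
The same holds with time reversed.
So a trajectory can be continued as long as it stays in a compact subset of $O$.
Together with the claim, this shows that $\Phi$ has an open domain and is continuous.

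{\it The blocks.}
We choose positive functions $\epsilon$ and $\delta$ on $S$, affine on each simplex of $K$, and put
$$
\gather
N=\{x\in X\cap T_\gamma\,|\,\rho(x)\le\epsilon(\pi(x)),\ h(f(x))\le\delta(\pi(x))\},\\
B(s)=N\cap\pi^{-1}(D(s)).
\endgather
$$
The {\it side} and the {\it lid} are the parts of $N$ where the first and the second inequality, respectively, is an equality.
Let $Z$ be their union.
It is disjoint from $S$.

First take $\epsilon$ so small that each set $\{x\in X\cap T_\gamma\,|\,\pi(x)\in D(s),\ \rho(x)\le\epsilon(\pi(x))\}$ is compact and lies in $O_s$.
Consider its compact subset where $\rho=\epsilon\circ\pi$.
By (3) and (h3), each zero of $h\circ f$ in this subset has a neighborhood which lies in the set $W_\gamma$ belonging to $s$, and on which $\rho$ is PL.
So we can take $\delta$ so small that
$$
\text{the side of each}\ B(s)\ \text{lies in}\ W_\gamma,\ \text{and}\ \rho\ \text{is PL near it.}\tag 4
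$$
Both choices are possible, since only finitely many conditions concern each vertex of $K$.
The blocks $B(s)$ are compact.
By (t0) they form a locally finite family in $X_{\ge\gamma}$.
Thus $N$ is a closed neighborhood of $S$ in $X_{\ge\gamma}$, and $N-Z$ is open.

Fix $s$ again, write $B=B(s)$, and put
$$
\partial B=(B\cap Z)\cup\bigcup_{s'\supsetneq s}B(s').
$$
Let $v*\partial B$ be the abstract cone, with points $(1-u)v+uz$ for $z\in\partial B$ and $0\le u\le1$; it is the point $v$ if $\partial B$ is empty.
{\it We claim that
$$
c((1-u)v+uz)=\Phi_{-\log u}(z)\quad(u>0),\qquad c(v)=v,
$$
defines a homeomorphism $c:v*\partial B\to B$, and that}
$$
f\circ c((1-u)v+uz)=(1-u)y+uf(z),\qquad\pi\circ c((1-u)v+uz)=(1-u)v+u\pi(z).\tag 5
$$

By (v1), along a trajectory $f$ and $\pi$ move radially toward $y$ and $v$.
The functions $h$, $\epsilon$ and $\delta$ are affine on these rays, and $h(y)=0$.
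So for a trajectory starting in $B$ and for $t>0$, the image under $\pi$ lies in $D(s)-\partial D(s)$, and
$$
(h\circ f-\delta\circ\pi)(\Phi_t(x))=e^{-t}(h\circ f-\delta\circ\pi)(x)-(1-e^{-t})\delta(v)<0.
$$
At a point of the side, (3) and (4) show that the derivative of $\rho-\epsilon\circ\pi$ along the trajectory is $-\epsilon(v)<0$.
Hence $\Phi_t$ is defined on $B$ for all $t\ge0$, and maps $B$ into $B-\partial B$ for $t>0$.
This also gives (5).

Next, $\Phi_t(B)$ shrinks to $v$ as $t\to\infty$.
Indeed, given $r>0$, the function $h\circ f$ has a positive lower bound on the compact set $\{x\in B\,|\,\rho(x)\ge r\}-W_\gamma$.
Since $h\circ f$ decays like $e^{-t}$, all trajectories from $B$ avoid this set after a fixed time.
From then on $\rho$ decays like $e^{-t}$ wherever $\rho\ge r$.
Thus $\rho\to0$ and $\pi\to v$ uniformly, and $c$ is continuous.

It follows that the backward trajectory of a point of $B-\{v\}$ cannot stay in $B$ forever, and so it meets $\partial B$.
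Hence $c$ is onto.
It is one-to-one because $v$ is a fixed point and a forward trajectory from $\partial B$ never returns to $\partial B$.
The cone is compact, so the claim is proved.

{\it Triangulation of $X_{\ge\gamma}$.}
Put $X'=X_{\ge\gamma}-(N-Z)$.
By (h1), (h2) and (4), $X'$ and $Z$ are locally defined in $X_{>\gamma}$ by PL inequalities and equations, so they are closed subpolyhedra.
Subdivide the triangulation of $X_{>\gamma}$ so that they are subcomplexes, $f$ is affine on each simplex, and $\pi$ maps each simplex of $Z$ affinely into a simplex of $K'$.
Then each $Z\cap B(s)$ is a subcomplex.

Keep this triangulation on $X'$, and triangulate the blocks by downward induction on $\dim s$.
When we reach $s$, the set $\partial B(s)$ is already a finite subcomplex.
Give $B(s)$ the cone triangulation by means of $c$.
The sets $B(s)-\partial B(s)$ partition $N-Z$, so we obtain a locally finite triangulation of $X_{\ge\gamma}$.
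On $S$ it is $K'$.
By (5) the map $f$ is affine on each simplex, and $\pi$ maps each simplex of $N$ affinely into a simplex of $K'$.
The flows preserve the strata, so (h1) holds.

Let $\alpha<\gamma$.
On $N$, near $X_\alpha$, we have $\pi_\alpha=(\pi_\alpha|_S)\circ\pi$, which is PL.
On $X'$ the PL structure has not changed.
This proves (h2).
If $j(\alpha)=j$, the same argument with $\rho_\alpha=(\rho_\alpha|_S)\circ\pi$ proves (h3).
If $j(\alpha)<j$, no point of $X_{\ge\gamma}$ lies over $Y_{j(\alpha)}$, and (h3) is empty.
The induction is complete.

{\it Case where $Y$ is a point.}
Now $h=0$, so there is no lid.
We add to the induction the conditions (a2) and (a3) for the strata $X_\beta$ and retractions $\pi_\beta$, $\beta\ge\gamma$.
For $\beta=\gamma$ they hold because $S$ is triangulated by $K'$ and $\pi$ is affine on each simplex of the neighborhood $N$ of $S$.

Let $\beta>\gamma$.
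By (t2), near $X_\beta\cap N$ the retraction $\pi_\beta$ preserves $\pi$ and $\rho$.
Hence near $X_\beta$ it maps $X'$ and each $\partial B(s)$ into themselves.
So the simplexes of $X'$ inherit both conditions.
It remains to pass from a simplex $\mu$ of $\partial B(s)$ to $v*\mu$.

For (a3), let $z\in\mu\cap X_\beta$ and $t\ge0$.
By (v2) and the continuity of the flow, $\pi_\beta\circ\Phi_{t'}=\Phi_{t'}\circ\pi_\beta$ near $z$ for $t'$ near $t$.
Realize the new complex linearly in a Euclidean space.
Then near $(v*\mu)\cap X_\beta$ we have
$$
\pi_\beta((1-u)v+uz')=(1-u)v+u\pi_\beta(z'),\qquad z'\in\mu.
$$
So the conical extension of the PL map given on $\mu$ serves for $v*\mu$.

For (a2), let the interior of $\mu$ lie in $X_\beta$.
Let $\lambda\subset D(s)$ be a simplex of $K'$ containing $v$ and $\pi(\mu)$.
The field $\zeta$ is $C^\infty$ on $\lambda$.
Our lifts were made with $C^\infty$ right inverses and partitions of unity, and the $\pi_\alpha$ preserve $\pi$.
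So by induction on $\beta$, the restriction of $\xi_\beta$ to $X_\beta\cap O\cap\pi^{-1}(\lambda)$ extends locally to a $C^\infty$ field on $X_\beta$.
Forward trajectories from $\mu$ stay over $\lambda$.
Hence $(z,u)\mapsto\Phi_{-\log u}(z)$ is $C^\infty$ on $(\mu\cap X_\beta)\times(0,1]$, and it is an immersion provided $\xi_\beta$ is nowhere tangent to $\mu$.

If $\mu\subset Z$, then $\rho-\epsilon\circ\pi$ vanishes on $\mu$ and has derivative $-\epsilon(v)$ along $\xi_\beta$.
Otherwise $\pi(\mu)\subset\partial D(s)$.
Then the barycentric coordinate of $v$ in $\lambda$, composed with $\pi$, vanishes on $\mu$ and has derivative $1$ along $\xi_\beta$.
In both cases $\xi_\beta$ is not tangent to $\mu$.
Since $c$ is a homeomorphism, (a2) holds for $v*\mu$.
This proves the proposition, and with it the theorem.
\qed\enddemo

\Refs
\widestnumber\key{B-al}
\ref\key B-al\by J. Brian\c con, Ph. Maisonobe and M. Merle\paper Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom\jour Invent. Math.\vol 117\yr 1994\pages 531--550\endref
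\ref\key C\by M. M. Cohen\paper Simplicial structures and transverse cellularity\jour Ann. of Math.\vol 85\yr 1967\pages 218--245\endref
\ref\key G\by R. M. Goresky\paper Triangulation of stratified objects\jour Proc. Amer. Math. Soc.\vol 72\yr 1978\pages 193--200\endref
\ref\key H\by M. W. Hirsch\book Differential topology\publ Springer\yr 1976\endref
\ref\key Ma\by J. Mather\paper Notes on topological stability\jour Bull. Amer. Math. Soc.\vol 49\yr 2012\pages 475--506\endref
\ref\key Mu\by J. R. Munkres\book Elementary differential topology\bookinfo Ann. of Math. Studies 54, revised edition\publ Princeton Univ. Press\yr 1966\endref
\ref\key M-S\by M. Murayama and M. Shiota\paper Triangulation of the map of a $G$-manifold to its orbit space\paperinfo arXiv preprint, April 2010\endref
\ref\key P\by H. Putz\paper Triangulation of fibre bundles\jour Canad. J. Math.\vol 19\yr 1967\pages 499--513\endref
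\ref\key S$_1$\by M. Shiota\paper Thom's conjecture on triangulations of maps\jour Topology\vol 39\yr 2000\pages 383--399\endref
\ref\key S$_2$\bysame\paper Triangulations of non-proper semialgebraic Thom maps\paperinfo arXiv:1006.4719\endref
\ref\key T\by B. Teissier\paper Sur la triangulation des morphismes sous-analytiques\jour Publ. Math. IHES\vol 70\yr 1989\pages 169--198\endref
\ref\key V\by A. Verona\book Stratified mappings---structure and triangulability\bookinfo Lecture Notes in Math. 1102\publ Springer\yr 1984\endref
\endRefs
\enddocument
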